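\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\fraka{{\mathfrak a}}
\def\frakb{{\mathfrak b}}
\def\frakm{{\mathfrak m}}
\def\frakn{{\mathfrak n}}
\def\calO{{\mathcal O}}
\def\calR{{\mathcal R}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}

\begin{document}
\title[Diagonal subalgebras and F-regularity]
{Bigraded hypersurfaces, Jacobian ideals, and F-regular diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give a short proof of a theorem of Kurano, Sato, Singh, and Watanabe \cite[Theorem~3.1]{KSSW} on the diagonal subalgebras of a bigraded hypersurface. The theorem decides, from degrees alone, which of these rings are Cohen-Macaulay or Gorenstein and, for a generic hypersurface, which have rational singularities or are of F-regular type.

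Let $\calR=K[x_1,\dots,x_m,y_1,\dots,y_n]/(f)$, where $f$ has degree $d$ in the $x_i$ and degree $e$ in the $y_j$. Each pair of positive integers $g,h$ gives a diagonal $\Delta=(g,h)\ZZ$ and a subalgebra
\[
\calR_\Delta=\bigoplus_{k\ge0}\calR_{(gk,hk)}\,.
\]
Simis, Trung, and Valla \cite{STV} and Conca, Herzog, Trung, and Valla \cite{CHTV} investigated diagonal subalgebras as coordinate rings of blow-ups. Those of hypersurfaces supply rational singularities that are not of F-regular type; Maithani, Singh, and Watanabe make use of this in \cite{MSW}.

The difficult part of the theorem says that, for generic $f$, the ring $\calR_\Delta$ is of F-regular type exactly when $d<m$ and $e<n$. In \cite{KSSW}, sufficiency is obtained by proving a multigraded criterion for rational singularities and then applying the theorem of Hara \cite{Hara} and Mehta and Srinivas \cite{MS}. A second argument there uses test elements and openness in the space of forms, one characteristic at a time. Necessity comes from the Frobenius action on the local cohomology of symbolic powers of the canonical module. One can also approach the statement through general theorems: smooth Fano varieties are of globally F-regular type by Smith \cite{Smith}, and globally F-regular varieties are log Fano by Schwede and Smith \cite{SS}.

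None of these results is used below. Each implication is instead a calculation with polynomials. If $d<m$ and $e<n$, a single monomial, read off from a power of $f$, gives both a splitting of Frobenius and a regular localization of $\calR$. If $d\ge m$, we write down an ideal of $\calR_\Delta$ that is not tightly closed. For example, take general cubics $z_1,z_2$ in $x_1,x_2,x_3$, with $f=y_2z_1-y_1z_2$ and $\Delta=(1,1)\ZZ$. Let $\alpha\in K[y_1,y_2]$ be the coefficient of $x_1^3$ in $f$. Although $\calR_\Delta$ has rational singularities, in its reductions modulo $p$ one has
\[
\alpha^4x_1^2x_2x_3\in I^*\smallsetminus I\,,\qquad\text{ where }I=(\alpha^2x_2^2,\,\alpha^2x_3^2)\,.
\]

Both calculations have antecedents. Differentiating a power of $f$ to prove F-purity is an idea going back to Fedder \cite{Fedder87}. The form closest to ours is due to Bhatt and Singh \cite[Lemma~3.3]{BS}; see Yoshikawa \cite{Yo} for weighted hypersurfaces. The last two papers treat isolated singularities, whereas the singular locus of $\calR$ usually has positive dimension. Our observation is that the bigrading still forces the relevant monomial into the Jacobian ideal, and that this one membership yields strong F-regularity as well as F-purity. The splitting is the one underlying the criteria of Fedder \cite{Fedder83} and Glassbrenner \cite{Gl}. The tight closure calculation adapts Hochster and Huneke's proof of the Brian\c con-Skoda theorem \cite[Section~5]{HH90}. The other three parts of the theorem rest on the K\"unneth formula, as they do in \cite{KSSW}; we prove them in full, but claim no new idea for them.

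Section~\ref{section:prelim} lists the standard facts that we need. The theorem is stated and proved in Section~\ref{section:main}, and the two calculations in positive characteristic occupy Section~\ref{section:Freg}.

\section{Preliminaries}
\label{section:prelim}

Throughout, $m,n\ge2$ and $d,e,g,h\ge1$ are integers, $\Delta=(g,h)\ZZ$, and
\[
T=K[x_1,\dots,x_m,y_1,\dots,y_n]
\]
is a polynomial ring over a field, with $\deg x_i=(1,0)$ and $\deg y_j=(0,1)$. For a bigraded $T$-module $M$, put $M_\Delta=\bigoplus_{k\in\ZZ}M_{(gk,hk)}$, and define shifts by $M(a,b)_{(i,j)}=M_{(a+i,b+j)}$. If $\calR$ is a bigraded quotient of $T$, discarding the components off $\Delta$ is an $\calR_\Delta$-linear retraction, so $\calR_\Delta$ is a direct summand of $\calR$. The \emph{Jacobian ideal} $J(f)$ of $f\in T$ is generated by $f$ and its $m+n$ partial derivatives.

The ring $T_\Delta$ is the homogeneous coordinate ring of $P=\PP^{m-1}\times\PP^{n-1}$, embedded by $\calO_P(g,h)$. Let $\frakm$ be its homogeneous maximal ideal, and set
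\[
r=\dim P=m+n-2\,.
\]
For a finitely generated graded $T_\Delta$-module $M$, the modules $H^0_\frakm(M)$ and $H^1_\frakm(M)$ are the kernel and cokernel of $M\to\bigoplus_kH^0(P,\widetilde M(k))$, while
\[
H^{i+1}_\frakm(M)_k=H^i(P,\widetilde M(k))\qquad\text{ for }i\ge1\,.
\]
The graded canonical module of a graded quotient $S$ of $T_\Delta$ is the graded $K$-dual of $H^{\dim S}_\frakm(S)$. The ring $S$ is Gorenstein precisely when it is Cohen-Macaulay and this module is a shift of $S$. See \cite{GW} for these facts.

\begin{lemma}
\label{lemma:kunneth}
The following are equivalent for integers $a,b$:
\begin{enumerate}
\item $H^i_\frakm(T(a,b)_\Delta)=0$ for all $i\le r$;
\item $H^i(P,\calO_P(a+gk,b+hk))=0$ for all $0<i<r$ and $k\in\ZZ$;
\item no integer $k$ satisfies
\[
-a/g\le k\le-(b+n)/h\qquad\text{ or }\qquad-b/h\le k\le-(a+m)/g\,.
\]
\end{enumerate}
In particular, all three hold when $(a,b)$ is $(0,0)$ or $(-m,-n)$.
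\end{lemma}

\begin{proof}
We have $T(a,b)_\Delta=\bigoplus_kH^0(P,\calO_P(a+gk,b+hk))$, so $H^0_\frakm$ and $H^1_\frakm$ of this module vanish, and (1) is equivalent to (2). On $\PP^{m-1}$, the sheaf $\calO(s)$ has $H^0\neq0$ exactly for $s\ge0$, has $H^{m-1}\neq0$ exactly for $s\le-m$, and has no other cohomology. By the K\"unneth formula, $\calO_P(s,t)$ therefore has cohomology in some degree $0<i<r$ if and only if either $s\ge0$ and $t\le-n$, or $t\ge0$ and $s\le-m$. Thus (2) is equivalent to (3).
\end{proof}

Let $S$ be a Noetherian ring of prime characteristic $p$, and let $S^\circ$ be the complement of its minimal primes. An element $u$ lies in the \emph{tight closure} $I^*$ of an ideal $I$ if, for some $c\in S^\circ$, one has $cu^q\in I^{[q]}$ for all large powers $q$ of $p$. The ring is \emph{F-regular} if $I^*=I$ for all ideals of $S$ and of its localizations. We use the following basic results of Hochster and Huneke.

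\begin{theorem}
\label{thm:HH}
Let $S$ be a finitely generated algebra over a finite field $K$ of characteristic $p$.
\begin{enumerate}
\item If $S$ is F-regular, then it is normal, its direct summand subrings are F-regular, and $S\otimes_KK'$ is F-regular for each finite extension field $K'$.
\item Suppose that $S_c$ is regular for some $c\in S^\circ$, and that $\varphi\colon S\to S$ is an additive map with $\varphi(s^pt)=s\varphi(t)$ for all $s,t$, and with $\varphi(c)$ a unit. Then $S$ is strongly F-regular, and hence F-regular.
\end{enumerate}
\end{theorem}

The assertions in (1) are in \cite[Theorem~4.2]{HH94}, \cite[Proposition~4.12]{HH90}, and \cite[Section~7]{HH94}, in that order. For (2), see \cite[Theorems~3.1 and~3.3]{HH89}; the ring is reduced, as required there, since $\varphi(s^pc)=s\varphi(c)$.

Now let $S$ be finitely generated over a field $K$ of characteristic zero. A \emph{model} of $S$ is a finitely generated algebra $S_A$ over a finitely generated subring $A\subseteq K$, free as an $A$-module, with $S_A\otimes_AK\cong S$. Its closed fibers are algebras over finite fields. One says that $S$ is of \emph{F-regular type} if some model has F-regular fibers over a dense set of closed points.

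In that case \emph{every} model has an F-regular closed fiber. Indeed, let $S_A$ be as in the definition, and let $S_{A'}$ be another model. They become isomorphic over a finitely generated subring $B\subseteq K$ containing $A$ and $A'$. The image of $\Spec B$ in $\Spec A$ contains a nonempty open set, so $S_B$ has a closed fiber obtained from an F-regular ring by a finite field extension. This fiber has a closed fiber of $S_{A'}$ as a direct summand, and Theorem~\ref{thm:HH}\,(1) applies.

\section{Diagonals of bigraded hypersurfaces}
\label{section:main}

Here is the theorem of Kurano, Sato, Singh, and Watanabe. For part (4) we shall call on Propositions~\ref{prop:regular} and~\ref{prop:notregular}, whose proofs are independent of this section.

\begin{theorem}
\label{thm:main}
Let $f\in T$ be a nonzero form of degree $(d,e)$ for which $\calR=T/(f)$ is normal.
\begin{enumerate}
\item $\calR_\Delta$ is Cohen-Macaulay precisely when
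\[
\lfloor(d-m)/g\rfloor<e/h\qquad\text{ and }\qquad\lfloor(e-n)/h\rfloor<d/g\,.
\]
\item $\calR_\Delta$ has graded canonical module $\calR(d-m,e-n)_\Delta$, and is Gorenstein precisely when $(d-m)/g$ and $(e-n)/h$ are the same integer.
\end{enumerate}
Assume in addition that $K$ has characteristic zero, and that the hypersurface $X\subset P$ defined by $f$ is smooth.
\begin{enumerate}
\setcounter{enumi}{2}
\item $\calR_\Delta$ has rational singularities precisely when it is Cohen-Macaulay and at least one of the inequalities $d<m$, $e<n$ holds.
\item $\calR_\Delta$ is of F-regular type precisely when $d<m$ and $e<n$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{KSSW}, parts (3) and (4) are stated for generic $f$. Since $\calO_P(d,e)$ is very ample, Bertini's theorem shows that $X$ is smooth for generic $f$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The normal graded ring $\calR$ is a domain, so $f$ is irreducible. Its direct summand $\calR_\Delta$ is a normal domain with $\Proj\calR_\Delta=X$, where $X\subset P$ is defined by $f$. Thus $\dim\calR_\Delta=r\ge2$.

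(1) By Lemma~\ref{lemma:kunneth}, $H^i_\frakm(T_\Delta)=0$ for $i\le r$. The exact sequence
\[
0\to T(-d,-e)_\Delta\overset{f}\to T_\Delta\to\calR_\Delta\to0
\]
then gives $H^i_\frakm(\calR_\Delta)\cong H^{i+1}_\frakm(T(-d,-e)_\Delta)$ for $i<r$. By the lemma again, these modules all vanish if and only if there is no integer $k$ with $d/g\le k\le(e-n)/h$ or $e/h\le k\le(d-m)/g$. This is the stated condition.

(2) Let $\omega$ be the graded canonical module. By adjunction, $X$ has dualizing sheaf $\calO_X(d-m,e-n)$, so Serre duality gives
\[
\omega=\bigoplus_kH^0\big(X,\calO_X(d-m+gk,e-n+hk)\big)\,.
\]
All of these sections lift to $P$, since $H^1(P,\calO_P(gk-m,hk-n))=0$ by Lemma~\ref{lemma:kunneth}. Hence $\omega=\calR(d-m,e-n)_\Delta$.

If $(d-m,e-n)=(gk,hk)$ for an integer $k$, then $\omega=\calR_\Delta(k)$. Also $k<e/h$ and $k<d/g$, so $\calR_\Delta$ is Cohen-Macaulay by (1), and thus Gorenstein. Conversely, if $\omega\cong\calR_\Delta(k)$, then $\omega_{-k}=\calR_{(d-m-gk,\,e-n-hk)}$ is one-dimensional. As $\calR$ is a domain in which $\calR_{(1,0)}$ and $\calR_{(0,1)}$ have dimension at least two, its only one-dimensional component is $\calR_{(0,0)}$. So $(d-m,e-n)=(gk,hk)$.

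(3) We recall the argument for the criterion of Flenner \cite{Fl} and Watanabe \cite{Wa} in the case of a cone. Blowing up the vertex of $\Spec\calR_\Delta$ gives the total space $Y$ of $\calO_X(-g,-h)$, which is smooth. By definition, $\calR_\Delta$ has rational singularities if and only if
\[
H^i(Y,\calO_Y)=\bigoplus_{k\ge0}H^i(X,\calO_X(gk,hk))=H^{i+1}_\frakm(\calR_\Delta)_{\ge0}
\]
vanishes for all $i\ge1$. Rational singularities are Cohen-Macaulay \cite[Theorem~5.10]{KM}, and when $\calR_\Delta$ is Cohen-Macaulay the vanishing says just that $\omega_{\le0}=0$. By (2), $\omega_k\neq0$ if and only if $d-m+gk\ge0$ and $e-n+hk\ge0$. This happens for some $k\le0$ exactly when $d\ge m$ and $e\ge n$.

(4) Let $A\subseteq K$ be any finitely generated subring containing the nonzero coefficients of $f$ and their inverses. The ring
\[
\calR_A=A[x_1,\dots,x_m,y_1,\dots,y_n]/(f)
\]
is $A$-free on the monomials not divisible by the leading monomial of $f$, so $(\calR_A)_\Delta$ is a model of $\calR_\Delta$. Its fibers are the diagonal subalgebras of the fibers of $\calR_A$. Every reduction of $f$ involves the same monomials as $f$; in particular, none is divisible by a variable.

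Suppose $d<m$ and $e<n$. Since $X$ is smooth, each $x_iy_j$ vanishes on the zero set of $J(f)$ over $\overline K$. By the Nullstellensatz, $J(f)$ contains all monomials of degree $(N,N)$ for some $N$. Choose $A$ so that these finitely many memberships hold over $A$, and so that $1/N!\in A$. Each closed fiber of $\calR_A$ then has characteristic $p>N$, and is F-regular by Proposition~\ref{prop:regular}. So is its diagonal subalgebra, being a direct summand. Hence $\calR_\Delta$ is of F-regular type.

For the converse, we may suppose by symmetry that $d\ge m$. Then $m\ge3$: otherwise $f\in(x_1,x_2)^2$, and the normal ring $\calR$ would be singular at the height one prime $(x_1,x_2)\calR$. As $K$ is infinite, a linear change of the $x_i$ makes the coefficient of $x_1^d$ in $f$ a nonzero polynomial in the $y_j$. Form the model in these coordinates. By Proposition~\ref{prop:notregular} it has no F-regular closed fiber, so $\calR_\Delta$ is not of F-regular type.
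\end{proof}

\section{F-regularity}
\label{section:Freg}

In this section $K$ is a finite field of characteristic $p$, the form $f\in T$ has degree $(d,e)$, and $\calR=T/(f)$. We do not assume that $\calR$ is normal.

\begin{proposition}
\label{prop:regular}
Suppose that $d<m$ and $e<n$, that no variable divides $f$, and that $J(f)$ contains all monomials of degree $(p-1,p-1)$. Then $\calR$ is strongly F-regular.
\end{proposition}

\begin{proof}
Let $\frakn$ be the ideal of $T$ generated by the variables, and set
\[
w=(x_1\cdots x_m\,y_1\cdots y_n)^{p-1}\,.
\]
The monomials outside $\frakn^{[p]}$ are the divisors of $w$. Let $k$ be the largest integer with $f^k\notin\frakn^{[p]}$, so that $0\le k\le p-1$. Some monomial of $f^k$ divides $w$, so there is a monomial $c$ such that $w$ occurs in $cf^k$ with nonzero coefficient. Both entries of
\[
\deg c=\big(m(p-1)-kd,\ n(p-1)-ke\big)
\]
are at least $p-1$. Therefore $c\in J(f)$.

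We claim that $k=p-1$. The ideal $\frakn^{[p]}$ contains $f^{k+1}$ and is stable under each partial derivative $\partial$, so it contains $(k+1)f^k\partial f$. If $k+1<p$, it follows that $J(f)f^k\subseteq\frakn^{[p]}$. This contradicts $cf^k\notin\frakn^{[p]}$, and proves the claim.

The divisors of $w$ form a basis of $T$ over its subring of $p$-th powers. Let $\Phi(t)$ be the $p$-th root of the coefficient of $w$ when $t$ is written in this basis. Then $\Phi$ is additive, and $\Phi(s^pt)=s\Phi(t)$. The map $t\mapsto\Phi(f^{p-1}t)$ therefore preserves $fT$, and induces a map $\varphi\colon\calR\to\calR$ with the same two properties. Since $cf^{p-1}$ has the same degree as $w$, and $w$ occurs in it, $\varphi(c)$ is a nonzero element of $K$.

Finally, $\calR_c$ is regular because $c\in J(f)$, and $c\in\calR^\circ$ because no variable divides~$f$. Theorem~\ref{thm:HH}\,(2) completes the proof.
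\end{proof}

\begin{proposition}
\label{prop:notregular}
Suppose that $d\ge m\ge3$, and that the coefficient $\alpha\in K[y_1,\dots,y_n]$ of $x_1^d$ in $f$ is nonzero. Then $\calR_\Delta$ is not F-regular.
\end{proposition}

\begin{proof}
We may assume that the graded ring $\calR_\Delta$ is a domain, as otherwise it is not even normal. Set $\ell=2ge$, and consider
\[
t_i=\alpha^{2h}x_i^\ell\quad(2\le i\le m)\,,\qquad
u=\alpha^{2h(m-1)}x_1^{m-1}(x_2\cdots x_m)^{\ell-1}\,.
\]
These elements lie in $\calR_\Delta$, since $\deg t_i=2e(g,h)$ and $\deg u=2e(m-1)(g,h)$. With $I=(t_2,\dots,t_m)\calR_\Delta$, we show that $u\in I^*\smallsetminus I$.

Over the field $L=K(y_1,\dots,y_n)$, the polynomial $f/\alpha$ is monic of degree $d$ in~$x_1$. Hence the $\calR$-algebra
\[
L[x_1,\dots,x_m]/(f,x_2^\ell,\dots,x_m^\ell)
\]
has as an $L$-basis the monomials in which $x_1$ has exponent less than $d$ and the other variables have exponents less than $\ell$. The ideal $I$ maps to zero in this algebra. As $m-1<d$, the element $u$ maps to a nonzero multiple of a basis element. Thus $u\notin I$.

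Set $\fraka=(x_1,\dots,x_m)\calR$ and $\frakb=(x_2,\dots,x_m)\calR$. The ideal $\frakb\fraka^{d-1}$ contains all monomials of degree $(d,0)$ other than $x_1^d$, and it contains $\alpha x_1^d$ since $f=0$ in $\calR$. So $\alpha x_1\fraka^{d-1}\subseteq\frakb\fraka^{d-1}$. Iterating, we find for each power $q$ of $p$ that
\[
(\alpha x_1)^{(m-1)q}\,\fraka^{d-1}\ \subseteq\ \frakb^{(m-1)q}\ \subseteq\ \frakb^{[q]}\,,
\]
where the second inclusion holds because $\frakb$ has $m-1$ generators.

The element $v=\alpha^{2h}(x_2\cdots x_m)^{\ell-1}$ satisfies $v\frakb\subseteq I\calR$. Since $2h$ and $m-1$ are at least two, their product is at least their sum, so $u$ is a multiple of $v(\alpha x_1)^{m-1}$ in~$\calR$. As $t_2^d\in\fraka^{d-1}$, it follows that
\[
t_2^d\,u^q\ \in\ v^q\frakb^{[q]}\ \subseteq\ I^{[q]}\calR\,.
\]
Retracting onto $\calR_\Delta$ gives $t_2^du^q\in I^{[q]}$ for all $q$. Moreover $t_2\neq0$, since $f$ involves $x_1$ and $t_2$ does not. Hence $u\in I^*$.
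\end{proof}

\end{document}
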